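\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\pl}{\partial}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bfseries Conformal Higher Spin Gravities in $3d$:\\
Off-Shell Closure, Parity Anomaly and Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conformal higher spin gravities in three dimensions are Chern-Simons theories with a finite or an infinite spectrum. We prove that the two classes differ sharply off shell. The finite theories can be formulated with finitely many auxiliary fields and a closed gauge algebra. The Pope-Townsend theory and its $\square^k$ generalizations cannot. We also prove that, in any odd dimension, the higher spin background fields of a free conformal scalar or fermion admit no local gauge invariant functional. Contrary to expectation, the infinite theories are therefore not the parity anomalies of these fields, and the higher spin symmetry of a Dirac fermion conflicts with large $U(1)$ transformations. The finite theories do arise as parity anomalies. They couple to propagating matter precisely when a separate conformal graviton is added.
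\end{abstract}

\section{Introduction and Main Results}

Conformal gravity in three dimensions is the Chern-Simons theory of $so(3,2)$ \cite{HW}. Enlarging $so(3,2)$ to a higher spin algebra $\hs$ gives a conformal higher spin gravity. The first examples, due to Pope and Townsend \cite{PT} and to Fradkin and Linetsky \cite{FL}, have infinitely many fields. Grigoriev, Lovrekovic and Skvortsov \cite{GLS} added finite theories, based on $\hs(V)=gl(V)$ for an irreducible $so(3,2)$-module $V$. They also added infinite ones, among them those based on the symmetry algebra $\hs_k$ of $\square^k$. We refer to the case $k=1$ as the Pope-Townsend theory. Grigoriev, Mkrtchyan and Skvortsov \cite{GMS} then showed that the field equations of every matter-free theory of this kind are flatness conditions.

This settles the on-shell problem, but leaves open three questions raised in \cite{GLS}.

The first concerns the underlying geometry. In even dimensions conformal higher spin gravity is a functional of background fields on which the gauge algebra closes off shell \cite{Segal,Tseytlin,BJM}. In $3d$ conformal supergravity with $\mathcal N\le6$, finitely many auxiliary fields give off-shell closure \cite{BKNT,NT}. For higher spins in $3d$, the Chern-Simons connection carries auxiliary fields for every spin. Their elimination has been studied for low spins \cite{LN}, and the existence of nonlinear completions of the metric-like actions was raised in \cite{KP1}.

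The second concerns the parity anomaly. It was proposed in \cite{GLS} that the Pope-Townsend action is the parity anomaly of a free fermion in a higher spin background. The proposal was extended there to the operators $\slashed\pl\square^{k-1}$ and to all odd dimensions. Two-point computations \cite{Bonora1,Bonora2} support it at the linearized level.

The third is whether the finite theories can be coupled to matter.

We answer these questions as follows. Precise definitions are given in the corresponding sections.

\begin{theorem}\label{thm:off}
A theory with finite-dimensional $\hs$ has an off-shell formulation in terms of its Fradkin-Tseytlin fields and finitely many auxiliary fields. For $\hs_k$ there is no such formulation, for any $k\ge1$.
\end{theorem}

\begin{theorem}\label{thm:odd}
Let $d\ge3$ be odd. Consider complex scalars with kinetic operator $\square^k$, or Dirac fermions with kinetic operator $\slashed\pl\square^{k-1}$, in a general higher spin background. Every local gauge invariant functional of the background is constant. There is exactly one gauge invariant renormalization of the effective action, and it preserves parity.
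\end{theorem}

\begin{theorem}\label{thm:matter}
A finite-dimensional reductive $\hs$ can be coupled to propagating matter if and only if the conformal algebra projects nontrivially onto an ideal of $\hs$ isomorphic to $so(3,2)$. Thus $\hs(V)$ with $\dim V>1$ cannot be coupled, while $so(3,2)\oplus\hs(V)$ can. The Chern-Simons action of $\hs(V)$ is then the parity anomaly of the matter, up to a gravitational term.
\end{theorem}

So the proposal of \cite{GLS} fails for the infinite theories, while a version of it holds for the finite ones. Theorem \ref{thm:odd} has a further consequence. The usual parity anomaly of a Dirac fermion is cured by a half-integer Chern-Simons term \cite{Redlich,ADM}. Higher spin symmetry forbids this term, and so the anomaly cannot be removed by giving up parity.

The mechanism behind Theorem \ref{thm:off} is simple. At fixed momentum, a Chern-Simons kinetic term weights each mode by the sign of its helicity. A spin-three translation shifts the helicity by one. If the algebra closes off shell, the shift remains invertible all the way from large positive to large negative helicity, whatever auxiliary fields lie in between. The sign then has no place to flip.

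Several earlier results are related. Boundary Chern-Simons terms for higher spins were discussed in \cite{GKPST}. The breaking of higher spin symmetry by generic boundary conditions in Vasiliev theory was shown in \cite{CMSY}. Background Chern-Simons terms were combined with spin-three Ward identities of Chern-Simons-matter theories in \cite{Kukolj}. We are not aware of a classification of local invariants, or of a result covering arbitrary auxiliary fields, in these works. Theorem \ref{thm:off} is a no-go theorem of the Siegel-Ro\v{c}ek type \cite{SR}, with a different proof. The use of higher spin translations to constrain momenta is familiar from \cite{MZ}. For Theorem \ref{thm:matter} we borrow the Gelfand-Kirillov dimension argument that was applied to massless $sl(N)$ theories in \cite{SSS}. The existence half of that theorem is elementary.

Our results have limits. They do not exclude gauge algebras that close only on shell, or matter couplings of the infinite theories such as those proposed in \cite{DIS}. We have not proved Theorem \ref{thm:off} for the symmetry algebras of $\slashed\pl\square^{k-1}$ with $k>1$, which are covered only by Theorem \ref{thm:odd}.

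Section \ref{sec:review} recalls the free fields and the background fields. Sections \ref{sec:off}, \ref{sec:anomaly} and \ref{sec:matter} prove the three theorems in turn.

\section{Conformal Fields and Background Fields}
\label{sec:review}

We work perturbatively over flat space. Fields and algebras are complexified, so the signature plays no role. Plane waves are written as $e^{q\cdot x}$.

\paragraph{Fradkin-Tseytlin fields.}
In $3d$, the field $\phi_{s,t}$ of spin $s$ and depth $t$, $1\le t\le s$, is a symmetric traceless tensor of rank $s$. Its gauge transformation $\delta\phi=K\xi$ has $t$ derivatives, and $\xi$ is traceless of rank $s-t$. The Cotton tensor $C\phi$ has $2s-2t+1$ derivatives \cite{KP2,GLS}. The conformal weights are
\begin{align}\label{weights}
\Delta(\xi)&=1-s\,, & \Delta(\phi)&=t+1-s\le1\,, & \Delta(C\phi)&=s-t+2\ge2\,.
\end{align}
The solutions of $K\xi=0$, the Killing tensors, are polynomials. They form the $so(3,2)$-module with rows of lengths $s-1$ and $s-t$. On polynomials $\ker C=\operatorname{im}K$, by exactness of the generalized Bernstein-Gelfand-Gelfand resolution \cite{Lepowsky}. The algebra $\hs_k$ contains exactly once each pair $(s,t)$ with $t=1,3,\dots,2k-1$ and $s\ge t$ \cite{GS,BG}.

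We will use two rules for homogeneous differential operators with constant coefficients and finitely many components:
\begin{itemize}
\item[(A)] if $A$ annihilates all polynomial solutions of $L\xi=0$, then $A=YL$ for some operator $Y$;
\item[(B)] if $AK=0$, then $A=XC$ for some operator $X$.
\end{itemize}
Rule (A) is linear algebra. In each weight, operators and polynomials are dual finite-dimensional spaces, and the annihilator of a kernel is the image of the transpose. Rule (B) is (A) with $L=C$. If $A$ is Lorentz covariant, $X$ and $Y$ can be chosen covariant too.

\paragraph{Background fields.}
Write $p=\pl$. In $d$ dimensions let
\begin{align}\label{H0}
H_0=(p^2)^k\,,\quad N=1 \qquad\text{or}\qquad H_0=\slashed p\,(p^2)^{k-1}\,,\quad N=\slashed p\,,
\end{align}
so that $H_0N=NH_0=(p^2)^k$. Let $\nu$ be the order of $H_0$. The matter takes values in a space $F$, which includes spinor and flavour indices, and has weight $(d-\nu)/2$.

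Following \cite{Segal}, a background is a differential operator $H=H_0+h$ with coefficients in $\operatorname{End}F$. The action $\int\bar\psi H\psi$ is invariant under
\begin{align}\label{gauge}
\delta H&=U'H+HU\,, & \delta\psi&=-U\psi\,, & \delta\bar\psi&=-\bar\psi U'\,.
\end{align}
After complexification the differential operators $U$ and $U'$ are independent. The global symmetries are the pairs with $U'H_0+H_0U=0$. Modulo the trivial pairs $(U,U')=(MH_0,-H_0M)$ they form the higher spin algebra. They include the conformal algebra, and also
\begin{align}\label{global}
(U,U')&=(-a(p),\,a(p))\,, & (U,U')&=(Nb(p),\,-b(p)N)\,,
\end{align}
for any scalar polynomial $a$ and any matrix polynomial $b$.

\section{Off-Shell Formulations}
\label{sec:off}

An \emph{off-shell formulation} for $\hs$ has fields $\Phi=(\phi,\chi)$. Here $\phi$ are the Fradkin-Tseytlin fields of $\hs$, and $\chi$ are finitely many Lorentz tensors of definite weights. The transformations and the action,
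\begin{align}
\delta_\xi\Phi&=K\xi+R(\xi,\Phi)+O(\Phi^2)\,, & S&=S_2+S_3+\dots\,,
\end{align}
are local at each order and covariant under Poincar\'e and scale transformations. The term $K\xi$ has no $\chi$-components. We require the following.
\begin{itemize}
\item[(i)] The commutator of two transformations is again a transformation, possibly with a field-dependent parameter. No field equations are used.
\item[(ii)] The bracket defined by $R(\xi,K\eta)-R(\eta,K\xi)=K[\xi,\eta]$ turns the Killing tensors into $\hs$. The identification respects translations, rotations and dilatations.
\item[(iii)] $S$ is invariant, and $S_2|_{\chi=0}=\sum c_{s,t}\int\phi_{s,t}\cdot C\phi_{s,t}$ with all $c_{s,t}\neq0$.
\end{itemize}
We assume nothing else about $\chi$. In particular, these fields need not be primary, and their equations need not be algebraic.

For finite-dimensional $\hs$ the Chern-Simons action provides such a formulation. Its gauge algebra closes off shell, and the connection has finitely many components. By the free field analysis of \cite{GLS}, all parameters except the $\xi$'s can be fixed algebraically, which preserves closure. The remaining components of the connection are the $\phi$'s and auxiliary fields. Subtracting from the latter their linearized expressions in terms of $\phi$ gives the $\chi$'s.

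From now on, suppose that an off-shell formulation exists for $\hs_k$.

\subsection{Spin-Three Translations}

A quadratic form $a(p)$ is an element of $\hs_k$, and it corresponds to a constant Killing tensor $\epsilon_a$. Put $T_a=R(\epsilon_a,\cdot)$ and $\tau_a=[\epsilon_a,\cdot]$. These operators have constant coefficients. A component of weight $\Delta$ in $T_a\Phi$ is a sum of $j$-th derivatives of components of weight $\Delta+2-j$. In particular, $T_a$ and $\tau_a$ preserve configurations with finitely many nonzero components. They do not mix weights that differ by a non-integer, so we can discard any $\chi$ of non-integer weight.

The $\epsilon_a$ commute in $\hs_k$ and satisfy $K\epsilon_a=0$. Hence the lowest orders of (i)--(iii) give
\begin{align}\label{cons}
T_aK&=K\tau_a\,, & [T_a,T_{a'}]\Phi&\in\operatorname{im}K\,, & S_2\ \text{is invariant under}\ T_a\,.
\end{align}
The second relation is the one that requires off-shell closure.

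Fix $q=(0,0,1)$, and let $\HH(q)$ be the space of plane waves of momentum $q$ modulo $\operatorname{im}K$. Rotations about the third axis decompose it into helicity spaces $\HH_n(q)$. No Killing tensor is a plane wave, so $\phi_{s,t}$ contributes one mode for each $n$ with $s-t<|n|\le s$. Each $\HH_n$ is therefore finite-dimensional. For large $|n|$ the $\chi$'s do not contribute, and
\begin{align}\label{count}
\dim\HH_n=1+3+\dots+(2k-1)=k^2\,.
\end{align}
Let $z=p_2+ip_1$, $\bar z=p_2-ip_1$ and $w=p_3$. Denote by $Z$, $\bar Z$, $W$ the operators $T_a$ for
\begin{align}
a=wz\,,\qquad a=w\bar z\,,\qquad a=\tfrac12w^2\,.
\end{align}
By \eqref{cons} they act on $\HH(q)$ and commute. They change the helicity by $+1$, $-1$ and $0$.

\paragraph{The background fields of $\square^k$.}
These give an explicit model for such operators. We use Weyl symbols, and set $u=(p-q/2)^2$ and $v=(p+q/2)^2$, where now $q=\pl_x$. With $U=\alpha+\xi$ and $U'=\alpha-\xi$, the linearization of \eqref{gauge} is
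\begin{align}
\delta h=\alpha\,(u^k+v^k)+\xi\,(v^k-u^k)\,.
\end{align}
The parameter $\alpha$ reduces $h$ modulo $u^k+v^k$, and the trivial pairs do the same for $\xi$. Since $u^k+v^k=2(p^2)^k+\dots$, both can be taken to be combinations of $(p^2)^j$ times harmonic polynomials, $j<k$. The coefficient of a polynomial of degree $l$ has weight $2k-l$ in $h$ and weight $-l$ in $\xi$.

The remaining gauge generator $\KK$ is multiplication by $v^k-u^k$, and its polynomial kernel is $\hs_k$. The symmetry $a(p)$ acts on fields and on parameters as multiplication by $a(p+q/2)-a(p-q/2)$. We call these operators $T^0_a$ and $\tau_a^0$. On $\hs_k$ the operator $\tau^0_a$ is the commutator with $a$.

At $q=(0,0,1)$ we have $u=z\bar z+(w-\frac12)^2$ and $v=z\bar z+(w+\frac12)^2$. The plane waves modulo gauge transformations form the ring
\begin{align}\label{model}
\HH^0(q)=\frac{\CC[z,\bar z,w]}{(u^k,v^k)}=\bigoplus_{n\in\mathbb Z}\Lambda z^n\,,\qquad \Lambda=\frac{\CC[u,v]}{(u^k,v^k)}\,.
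\end{align}
Indeed, $w=(v-u)/2$ and $z\bar z+\frac14$ are nilpotent, so $z$ is invertible. The local ring $\Lambda$ has dimension $k^2$ and is generated by $z\bar z$ and $w$. The three symmetries act as multiplication by $z$, $\bar z$ and $w$. At momentum $-q$ the ring is the same, and they act as $-z$, $-\bar z$ and $-w$.

\paragraph{Pope-Townsend theory.}
For $k=1$ the obstruction is already visible in this model. Here $\Lambda=\CC$, the modes $z^{\pm s}$ belong to the spin-$s$ field, and $z^0$ is the scalar source. A quadratic action pairs $z^n$ at momentum $q$ with $z^{-n}$ at momentum $-q$, with some coefficient $c_n$. Invariance under $Z$ gives $c_{n+1}=c_n$. A Chern-Simons action is parity-odd, so $c_{-n}=-c_n$. Hence all $c_n$ vanish. We now show that no other choice of auxiliary fields does better.

\subsection{Large Helicities}

We claim that, for large $|n|$, there are isomorphisms $\HH_n\simeq\HH_n^0$ that intertwine $Z$, $\bar Z$ and $W$, both at $q$ and at $-q$.

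\paragraph{Parameters.}
A Killing tensor determines an element of $\hs_k$, hence a solution of $\KK\xi=0$. The value of this solution at a point is a linear function of the derivatives of the Killing tensor at that point. This gives a homogeneous, Lorentz covariant operator from the Fradkin-Tseytlin parameters to the parameters of the model.

Neither $K$ nor $\KK$ has a term without derivatives, so all constant parameters are solutions in both systems. The derivative-free part of our operator is therefore bijective. The operator is triangular with respect to the weight, and so it is invertible. We use it to identify the parameters. Then $K$ and $\KK$ have the same polynomial kernel, and $\tau_a=\tau_a^0$ on it.

\paragraph{Fields.}
Rule (A) gives $\KK=JK$ for an operator $J$ that maps $\phi$ to $h$. On each finite subsystem, obtained by bounding the weights of the parameters from below, it also gives $K=J'\KK$. Then $(J'J-1)K=0$, so $J'J-1=XC$ by rule (B). By \eqref{weights}, $X$ would map weights $\ge2$ to weights $\le1$. No differential operator does this, so $X=0$ and $J$ is injective.

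If $J\phi=\KK\xi=JK\xi$, then $\phi=K\xi$. Thus $J$ is also injective modulo gauge transformations. Comparing \eqref{count} with \eqref{model}, we see that $J:\HH_n\to\HH_n^0$ is bijective for large $|n|$.

\paragraph{Symmetries.}
Rule (A) gives $\tau_a-\tau_a^0=YK$. Let $T'_a$ be the block of $T_a$ that maps $\phi$ to $\phi$. Then
\begin{align}
(JT'_a-T_a^0J-\KK Y)K=\KK(\tau_a-\tau_a^0-YK)=0\,,
\end{align}
and rule (B) gives
\begin{align}
JT_a'-T_a^0J=\KK Y+X_aC\,.
\end{align}
The components of $h$ have weights $\le2k$. So $X_a$ can be nonzero on $C\phi_{s,t}$ only if $s-t+2\le2k+2$, which implies $s<4k$. Modes of large helicity involve neither these fields nor the $\chi$'s. On such modes $JT_a=T^0_aJ$ modulo gauge transformations, which proves the claim.

\subsection{The Obstruction}

Let $\Theta=Z\bar Z$, and let $E_n(q)\subset\HH_n(q)$ be its generalized eigenspace for the eigenvalue $-\frac14$. The operators commute and $\Theta$ is invertible on $E_n$. Hence $Z:E_n\to E_{n+1}$ and $\bar Z:E_{n+1}\to E_n$ are bijections for \emph{every} $n$, and they commute with $\Theta$ and $W$. For large $|n|$ we have $E_n=\HH_n\simeq\Lambda z^n$. It follows that
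\begin{align}\label{E0}
E_0(q)\simeq\Lambda\quad\text{as a module over }\CC[\Theta,W]\,.
\end{align}
The same holds at $-q$.

Scale covariance is a polynomial identity in the scale factor, so it extends to the factor $-1$. Let $\delta$ be this dilatation. It reverses the momentum and multiplies a field of weight $\Delta$ by $(-1)^\Delta$. It commutes with rotations and with $T_a$. It changes the sign of $S_2$, because the Lagrangian has weight three.

Let $\rho$ be the product of $\delta$ with the rotation by $\pi$ about the first axis. This is the reflection $x_1\to-x_1$. It is an involution of $\HH(\pm q)$ that reverses the helicity, exchanges $Z$ with $\bar Z$, and commutes with $W$. So it preserves $E_0$ and commutes with $\Theta$ and $W$. By \eqref{E0}, it acts on $E_0$ as multiplication by some $c\in\Lambda$ with $c^2=1$. Since $\Lambda$ is local, $c=\pm1$. The sign is the same at $q$ and at $-q$, because $\delta$ maps $E_0(q)$ onto $E_0(-q)$ and commutes with $\rho$.

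Let $\beta$ be the pairing of $\HH(q)$ with $\HH(-q)$ defined by $S_2$. It satisfies $\beta(\rho\Phi,\rho\Phi')=-\beta(\Phi,\Phi')$. Therefore $\beta$ vanishes on $E_0(q)\times E_0(-q)$. For $\Phi$ and $\Phi'$ in these spaces, invariance of $S_2$ gives
\begin{align}
\beta(Z^n\Phi,\bar Z^n\Phi')=(-1)^n\beta(\Phi,\Theta^n\Phi')=0\,,
\end{align}
and likewise with $Z$ and $\bar Z$ exchanged. Thus $\beta$ vanishes on $\HH_n(q)\times\HH_{-n}(-q)$ for all large $|n|$.

But the kinetic term of $\phi_{s,1}$ is nonzero on the helicities $\pm s$. Hence $c_{s,1}=0$ for large $s$, which contradicts (iii). This proves Theorem \ref{thm:off}.\footnote{The conclusion extends to any superalgebra with even part $\hs_k$, in particular to the $\mathcal N=1$ theory of \cite{FL}. Setting all fermions to zero in an off-shell formulation would give one for $\hs_k$.}

\section{Parity Anomaly}
\label{sec:anomaly}

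Now let $d\ge3$ be any odd number, and let $H_0$ be either operator in \eqref{H0}. Up to a constant, a local functional is a formal sum $S=\sum_{m\ge1}S_m[h]$. Here $S_m$ has degree $m$ in $h$ and no explicit dependence on $x$. On plane waves $e^{q_i\cdot x}h_i(p)$ with $\sum q_i=0$, it gives a multilinear form $B_q(h_1,\dots,h_m)$. Locality means that $B_q$ is a polynomial in $q$ for any fixed polynomials $h_i(p)$. We put no bound on the number of derivatives.

\subsection{Local Functionals}

Suppose that $S$ is invariant under \eqref{gauge}, and let $S_m$ be its lowest nonzero term. Then $S_m$ is invariant under the linearized transformations. It is also invariant under $\delta h=U'h+hU$ for every global symmetry. In particular it is rotation invariant, and
\begin{align}\label{scale}
B_{\lambda q}\big(\lambda^\nu h_1(p/\lambda),\dots,\lambda^\nu h_m(p/\lambda)\big)=\lambda^dB_q(h_1,\dots,h_m)\,.
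\end{align}
We show that $S_m=0$, which is a contradiction.

\paragraph{Linear terms.}
For $m=1$, equation \eqref{scale} shows that $B$ sees only the part of $h(p)$ of degree $\nu-d$. So $S_1=\Tr(hG)$, where $G$ is an integral operator with a polynomial kernel $G(x-y)$. Global invariance gives $UG=-GU'$. The range of $G$ is thus a finite-dimensional module of the conformal algebra.

On this module the dilatation has eigenvalues in $(d-\nu)/2+\mathbb Z$. These are half-integers for the scalar and integers for the spinor. For the rotation generators it is the other way round. But the coordinates of a weight of a finite-dimensional $so(d+2)$-module differ by integers. Hence $G=0$.

\paragraph{The constraints for $m\ge2$.}
We regard $B_q$ as a linear functional on the space
$\mathcal M=\CC[p_1,\dots,p_m]\otimes(\operatorname{End}F)^{\otimes m}$,
where $p_i$ is the argument of $h_i$. By linearized gauge invariance and by \eqref{global}, it vanishes on the following elements:
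\begin{subequations}\label{rel}
\begin{align}
&\cdots\otimes H_0(p_i+q_i)h_i\otimes\cdots\,,\qquad \cdots\otimes h_iH_0(p_i)\otimes\cdots\,,\label{rela}\\
&\textstyle\sum_i\big[a(p_i+q_i)-a(p_i)\big]\,h_1\otimes\dots\otimes h_m\,,\label{relb}\\
&\textstyle\sum_i\cdots\otimes\big[h_i\,(Nb)(p_i)-(bN)(p_i+q_i)\,h_i\big]\otimes\cdots\,.\label{relc}
\end{align}
\end{subequations}
They span a $\CC[p_1,\dots,p_m]$-submodule. Let $Q$ be the quotient.

It is enough to consider generic $q$. In particular, $q_i^2\ne0$ and no proper partial sum of the $q_i$ vanishes. On the support of $Q$, relations \eqref{rela} make all $p_i$ and $p_i+q_i$ null. Relations \eqref{relb} make the multisets $\{p_i\}$ and $\{p_i+q_i\}$ equal. So $p_{\pi(i)}=p_i+q_i$ for some permutation $\pi$.

The $q_i$ sum to zero along each cycle of $\pi$, so $\pi$ is a single cycle of length $m$. The $p_i$ are then distinct and nonzero, and they determine $\pi$. The support therefore lies in a disjoint union of varieties
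\begin{align}\label{Y}
Y_\pi\simeq\{\,p\in\CC^d:\ (p+l_j)^2=0\,,\ j=1,\dots,m\,\}\,.
\end{align}
Here $p=p_1$, $l_1=0$, and the $l_j$ are the partial sums of the $q_i$ along the cycle. Accordingly, $Q=\bigoplus_\pi Q_\pi$.

\paragraph{The case $m\ge d$.}
Treat the independent components of $q$ as variables, and work over the field $\CC(q)$. The differences of the equations \eqref{Y} are linear in $p$ and leave at most a non-null line. So each $Y_\pi$ is finite, and $Q$ is finite-dimensional over $\CC(q)$.

Let $Q'$ be the quotient of $Q$ by the largest submodule on which $B$ vanishes. Suppose that $Q'\ne0$. There are finitely many monomials $f_1,\dots,f_r$ in the $p_i$ such that the functionals $x\mapsto B(f_jx)$ separate the points of $Q'$. By locality, they embed the image of $\CC[q]\otimes\mathcal M$ in $Q'$ into $\CC[q]^r$. This image is therefore a finitely generated $\CC[q]$-module. It spans $Q'$ and is stable under multiplication by the components of the $p_i$. Hence their eigenvalues on $Q'$ are integral over $\CC[q]$.

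A joint eigenvalue is a point of some $Y_\pi$. So the equations \eqref{Y} have a solution whose components are integral over $\CC[q]$. By the lying-over theorem, they then have a solution for \emph{every} value of $q$.

Since $m\ge3$, we may choose $l_2=e$ and $l_3=2e$ with $e^2\ne0$. The first three equations give both $p\cdot e=-e^2/2$ and $p\cdot e=-e^2$, which is impossible. Hence $Q'=0$ and $B=0$.

\paragraph{The case $2\le m<d$.}
Fix a generic value of $q$ and a cycle $\pi$. Relabel so that $\pi(i)=i+1$ modulo $m$. Define a map from $\mathcal M$ to $\CC[p]$ by
\begin{align}
\tr_\pi(h_1\otimes\dots\otimes h_m)=\tr\big[h_m(p_m)N(p_m)\cdots h_1(p_1)N(p_1)\big]_{p_j=p+l_j}\,.
\end{align}
We first show that the part of $B$ supported on $Y_\pi$ factors through this map.

Localize $Q$ at a point $y=(y_1,\dots,y_m)$ of $Y_\pi$. The $y_i$ are distinct. So we can choose $a$ and $b$ to agree with given polynomials to any order at $y_j$, and to vanish to that order at the other $y_i$. Only two terms of \eqref{relb} and \eqref{relc} then survive, up to an arbitrarily high power of the maximal ideal. By Krull's intersection theorem, the relations
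\begin{align}\label{local}
p_j&=p_{j-1}+q_{j-1}\,, & h_j\,N(p_j)\,b\otimes h_{j-1}&=h_j\otimes b\,N(p_j)\,h_{j-1}
\end{align}
hold exactly in the localization, for each $j$ and each constant matrix $b$.

The second relation involves a covector $\alpha$, the right index of $h_j$, and a vector $\eta$, the left index of $h_{j-1}$. Take $b=\gamma\sigma$ of rank one, with $\gamma$ a vector and $\sigma$ a covector. The relation becomes
\begin{align}
(\alpha N\gamma)\;\sigma\otimes\eta=(\sigma N\eta)\;\alpha\otimes\gamma\,.
\end{align}
Since $N(y_j)\ne0$, we can fix $\alpha$ and $\gamma$ so that $\alpha N\gamma$ is invertible near $y$. Then each $\sigma\otimes\eta$ equals its contraction with $N$ times a fixed element. Doing this for all $j$, we find that each $x\in\mathcal M$ equals $\tr_\pi(x)$ times a fixed element of the localization.

So $\tr_\pi(x)=0$ implies that $x$ vanishes in every localization of $Q_\pi$, and hence in $Q_\pi$. Therefore
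\begin{align}\label{traceform}
B_q=\sum_\pi\ell_\pi\circ\tr_\pi\,,
\end{align}
where $\ell_\pi$ is a linear functional on the image of $\tr_\pi$.

The rotations that fix all $q_i$ form the group $SO(d-m+1)$, with $d-m+1\ge2$. They preserve each $Q_\pi$, so each $\ell_\pi$ is invariant. An invariant functional sees only the invariant part of a polynomial. Polynomials in one vector that are invariant under this group are also invariant under $O(d-m+1)$. Hence $\ell_\pi$ is invariant under a reflection $\rho$ that fixes all $q_i$.

Since $d$ is odd, $-\rho$ is a rotation. Let $\Sigma$ be its action on $F$, and put
\begin{align}\label{parity}
h^\rho(p)=(-1)^\nu\,\Sigma\,h(\rho p)\,\Sigma^{-1}\,.
\end{align}
We have $H_0^\rho=H_0$ and $N^\rho=N$. Consequently $\tr_\pi(h^\rho)(p)=\tr_\pi(h)(\rho p)$, and \eqref{traceform} gives $B_q(h^\rho)=B_q(h)$. On the other hand, \eqref{parity} is the rotation $-\rho$ combined with the dilatation $\lambda=-1$. So \eqref{scale} gives $B_q(h^\rho)=-B_q(h)$. Hence $B=0$, and the first statement of Theorem \ref{thm:odd} is proved.

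\subsection{Effective Action}

The term of order $m$ in $\Tr\log(1+H_0^{-1}h)$ is a one-loop integral. Its integrand is $\tr_\pi(h)$ divided by $\prod_j((p+l_j)^2)^k$. At generic Euclidean momenta we define it by analytic regularization, replacing the $j$-th exponent $k$ with $k+\lambda_j$.

Infrared poles occur only for $\lambda_j\in d/2+\mathbb Z$. Ultraviolet poles occur only for $\sum_j\lambda_j\in d/2+\mathbb Z$, since terms of odd degree drop out of the angular integral. For odd $d$ the point $\lambda=0$ is thus regular. Call the result $\Gamma[h]$.

The regularized integral is $O(d)$-covariant, allows shifts of the loop momentum, and vanishes on scaleless integrands. The Ward identities for \eqref{gauge} then follow in the usual way, from cyclicity of the trace and
\begin{align}
H_0^{-1}(U'H_0+H_0U)H_0^{-1}=H_0^{-1}U'+UH_0^{-1}\,.
\end{align}
Moreover, $\Gamma$ is invariant under parity, which acts by \eqref{parity} together with $q\to\rho q$.

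Any other renormalization differs from $\Gamma$ by a local functional. If it is gauge invariant, this functional is constant. This completes the proof of Theorem \ref{thm:odd}.

\paragraph{No Chern-Simons action is induced.}
The gauge invariant effective action has no parity-odd part. So the proposed relation between the parity anomaly and the higher spin Chern-Simons action cannot hold gauge invariantly, for any $k$ and any odd $d$.

There is no conflict with the quadratic Chern-Simons terms found in \cite{Bonora1,Bonora2}. Such terms are invariant under linearized gauge transformations. What fails is invariance under the global symmetries \eqref{global}, which is first tested at the next order. Nor can one avoid the problem by omitting the scalar source $\bar\psi\psi$. The spin-three charge mixes this operator with the spin-one current, as the explicit commutators in \cite{Kukolj} show.

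\paragraph{An anomaly of the higher spin symmetry.}
Take one Dirac fermion in $d=3$, and restrict the background to a $U(1)$ connection $A$. Invariance under large gauge transformations requires the contact term
\begin{align}
\frac{i\kappa}{4\pi}\int A\wedge dA\,,\qquad \kappa\in\tfrac12+\mathbb Z\,,
\end{align}
in the effective action \cite{Redlich,ADM,CDFKS}. Theorem \ref{thm:odd} forces $\kappa=0$. Hence no choice of local counterterms preserves both the higher spin Ward identities and large $U(1)$ transformations, even if parity is abandoned.

\section{Finite Theories and Matter}
\label{sec:matter}

We return to $d=3$. By \emph{propagating matter} we mean finitely many fields whose linear equations are Poincar\'e and scale invariant, admit plane waves of nonzero momentum, and force these momenta to be null. In this section the gauge algebra is allowed to close only on shell.

Let $\mathcal O$ be the space of linear, gauge invariant, on-shell local operators at $x=0$. The Fradkin-Tseytlin fields do not contribute to it. In any coupled theory the Killing tensors act on $\mathcal O$ and form a representation of $\hs$, with the translations $P_a$ acting as derivatives. The space $\mathcal O$ is finitely generated over $\CC[P]$ and is supported on the light cone. It is therefore infinite-dimensional, and it contains $O(n^2)$ independent operators of weight at most $n$.

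\paragraph{Necessity.}
Let $\hs$ be finite-dimensional and reductive. Let $\mathfrak g$ be a simple ideal onto which $so(3,2)$ projects nontrivially. Each element of $\mathfrak g$ changes the weight by a bounded amount. So every finitely generated $U(\mathfrak g)$-submodule $M\subset\mathcal O$ has Gelfand-Kirillov dimension at most two.

Gabber's inequality \cite{KL} states that
\begin{align}
\operatorname{GKdim}\big(U(\mathfrak g)/\operatorname{Ann}M\big)\le2\operatorname{GKdim}M\,.
\end{align}
The left-hand side is the dimension of a union of coadjoint orbits, and here it is at most four. A nonzero orbit has dimension at least $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number \cite{Wang}.

If $\mathfrak g$ contains $so(3,2)$ properly, it has rank at least three and $h^\vee\ge4$. Then only the zero orbit can occur, and $M$ is finite-dimensional. The projections of the $P_a$ to $\mathfrak g$ thus act locally nilpotently on $\mathcal O$. If this happens for every such ideal, the $P_a$ themselves act locally nilpotently. Then $\mathcal O$ is finite-dimensional, a contradiction. So one of these ideals is isomorphic to $so(3,2)$.

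\paragraph{Sufficiency.}
Write $\hs=so(3,2)\oplus\mathfrak g'$. The conformal algebra is embedded as the graph of a homomorphism $\varrho:so(3,2)\to\mathfrak g'$. Describe the first summand by a conformal metric $g$ \cite{HW}, and the second by a connection $\omega$. Let $V$ be a faithful $\mathfrak g'$-module, and take spinors $\psi$ and $\bar\psi$ valued in $V$ and $V^*$. The action
\begin{align}\label{action}
S=\kappa_0\,S_{CS}[g]+\kappa_1\,S_{CS}[\omega]+\int d^3x\,\sqrt g\;\bar\psi\,\gamma^a(\nabla_a+\omega_a)\psi
\end{align}
is invariant under diffeomorphisms and under Weyl, local Lorentz and $\mathfrak g'$ transformations.

Expand it around flat space with $\psi=0$ and $\omega_0=dx^a\varrho(P_a)$. The linearized equation for $\omega$ is the one analyzed in \cite{GLS}. It describes the Fradkin-Tseytlin fields of the $so(3,2)$-module $\mathfrak g'$. The metric supplies one more conformal graviton. The matter equation and its solutions are
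\begin{align}
\gamma^a\big(\pl_a+\varrho(P_a)\big)\psi&=0\,, & \psi&=e^{-x\cdot\varrho(P)}\psi_0\,, & \slashed\pl\psi_0&=0\,.
\end{align}
So \eqref{action} is a nonlinear conformal higher spin gravity with finitely many fields and local degrees of freedom.

The components of $\psi$ obey higher derivative equations. For example, let $V$ be the vector module. Then one component has the form $\psi_1+x^a\psi_{2a}+x^2\psi_3$, where the coefficients solve the Dirac equation. This component is annihilated by $\slashed\pl\square$.

The vacuum $\omega_0$ is locally pure gauge, as it is in the matter-free theories. So \eqref{action} is an ordinary Chern-Simons-matter theory coupled to conformal gravity, expanded in a gauge that mixes spin with colour. Colour backgrounds that reorganize the spin content were used in \cite{GJMR}. The necessity argument shows that no reductive finite-dimensional algebra can do without the separate $so(3,2)$.

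\paragraph{Parity anomaly.}
Finally, take $\mathfrak g'=\hs(V)=gl(V)$. With Pauli-Villars regularization, the parity-odd local part of the fermion effective action is \cite{Redlich,ADM}
\begin{align}
\pm\frac{i}{8\pi}\int\Tr_V\Big[\omega\wedge d\omega+\frac23\,\omega\wedge\omega\wedge\omega\Big]+\text{a gravitational Chern-Simons term}\,.
\end{align}
This expression is polynomial in $\omega$, so it extends from unitary connections to $gl(V)$. The first term is the action of the finite theory of \cite{GLS}. There is no conflict with Theorem \ref{thm:odd}, since only a finite-dimensional subalgebra of the symmetries of the matter has been gauged. This completes the proof of Theorem \ref{thm:matter}.

\end{document}
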